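\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pois}{\mathcal{S}}
\newcommand{\tPois}{\tilde{\mathcal{S}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bSig}{\overline{\mathrm{Sig}}}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\corank}{corank}
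\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\obs}{obs}

\title[Pivots, sorting, and $p$-adic matrix products]{Pivots, sorting, and dynamical universality for $p$-adic matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Van Peski's theorem that the singular numbers of products of $\GL_N(\Z_p)$-invariant random matrices converge, in the bulk and at the edge, to the reflecting Poisson sea. The Poisson clocks are read off from the matrices as the pivots of their kernels modulo $p$, and the reflection comes from sorting the entries of a diagonal matrix. One further inequality removes the hypothesis on the initial condition, as Van Peski predicted. In particular, the limit theorems for Haar ensembles follow without input from integrable probability.
\end{abstract}

\maketitle

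\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface} This paper gives a short proof that a certain particle system, the reflecting Poisson sea, governs products of large invariant $p$-adic random matrices.

Fix a prime $p$. By Smith normal form, every $A \in \Mat_N(\Z_p)$ can be written as
\[
A = U \diag(p^{\lambda_1},\ldots,p^{\lambda_N}) V, \qquad U,V \in \GL_N(\Z_p),
\]
for unique $\infty \geq \lambda_1 \geq \ldots \geq \lambda_N \geq 0$, where $p^\infty = 0$. The entries of $\SN(A) := \lambda$ are the \emph{singular numbers} of $A$. They determine $\coker(A) \cong \bigoplus_i \Z_p/p^{\lambda_i}\Z_p$, whose distribution for random $A$ has been studied since Friedman and Washington \cite{FW}.

For iid matrices $A_1,A_2,\ldots$, one may regard $\SN(A_\tau \cdots A_1)$ as $N$ ordered paths in discrete time $\tau$. When $N$ is fixed, Gaussian limits for these paths were proved by Van Peski \cite{VPlimits} and Shen \cite{Shen}. When $N$ grows the limits are discrete. They were found at a single time in \cite{VPlocal} for Haar ensembles, using Hall-Littlewood processes. Matrices with general iid entries were then treated by Nguyen and Van Peski \cite{NVP} and M\'esz\'aros \cite{Mes} through moments, and by Lvov \cite{Lvov} through comparison with the Haar case.

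Our subject is the multi-time limit. In \cite{VP}, Van Peski constructed the reflecting Poisson sea and proved convergence to it for general invariant ensembles. That proof estimates the transition probabilities of the singular numbers, expands the resulting $q$-series, and matches the leading terms with the generator of the limit. We instead find the clocks of the particle system inside the matrices, and couple the two processes directly.

\subsection{The reflecting Poisson sea} Let $\bSig_{2\infty}$ be the set of weakly decreasing sequences $(\mu_i)_{i \in \Z}$ with entries, called \emph{parts}, in $\Z \cup \{\pm\infty\}$. Put $t = 1/p$. The reflecting Poisson sea $\Pois^{\mu,2\infty}(T)$, $T \geq 0$, is a process on $\bSig_{2\infty}$ started at $\mu$. Informally, each index $i \in \Z$ carries an independent Poisson clock of rate $t^i$. When clock $i$ rings, we add $1$ to the $i$th part and sort the sequence back into decreasing order. Thus, among several equal parts, it is the first that rises. The total rate is infinite, so the precise definition involves a limit, which we recall in Section~\ref{sec:sea}.

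To compare $N$-tuples with elements of $\bSig_{2\infty}$ we use the maps $\iota$ and $s$ of \cite{VP}. The first pads a tuple: $\iota(\lambda)_i$ equals $\infty$ for $i \leq 0$, equals $\lambda_i$ for $1 \leq i \leq N$, and equals $-\infty$ for $i > N$. The second is the shift $s(\mu)_i = \mu_{i+1}$.

\subsection{Universal bulk and edge limits} The main result is the following.

\begin{thm}\label{thm:main}
For each $N$, let $B^{(N)},A_1^{(N)},A_2^{(N)},\ldots \in \Mat_N(\Z_p)$ be independent random matrices whose laws are invariant under left multiplication by $\GL_N(\Z_p)$, with the $A_\tau^{(N)}$ identically distributed. Let $r_N \in \Z$ and $\mu \in \bSig_{2\infty}$, and set
\[
X_N := \corank(A_1^{(N)} \bmod p), \qquad c_N := \frac{t^{-r_N}}{\E[\one(X_N \leq r_N)(t^{-X_N}-1)]}.
\]
Assume\footnote{Conditions (ii) and (iii) make $c_N$ finite for large $N$: if $c_N^{-1}=0$, then (ii) gives $\Pr(X_N > r_N)>0$.} that
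\begin{enumerate}[label=(\roman*)]
\item $r_N \to \infty$,
\item $\Pr(X_N = 0) < 1$ for every $N$,
\item $\Pr(X_N > r_N + j) = o(c_N^{-1})$ for every $j \in \Z$, and
\item $\Pr\big(\iota(\SN(B^{(N)}))_{r_N+i} = \mu_i\big) \to 1$ for every $i \in \Z$.
\end{enumerate}
Then
\begin{equation}\label{eq:Lambda}
\Lambda^{(N)}(T) := s^{r_N} \circ \iota\big(\SN(A^{(N)}_{\lfloor c_N T \rfloor} \cdots A_1^{(N)} B^{(N)})\big), \qquad T \geq 0,
\end{equation}
converges to $\Pois^{\mu,2\infty}(T)$ in finite-dimensional distribution. The same holds if $c_N$ is multiplied by a factor $1+o(1)$ in \eqref{eq:Lambda}.
\end{thm}

This contains the main theorem of \cite{VP}, Theorem 4.1 there, which assumes in addition that $\mu_{-n} \to \infty$ as $n \to \infty$. That assumption excludes products started from the identity. The belief that it can be dropped is stated in \cite[Section 1.4]{VP}, and we know of no earlier proof.

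The bulk limit is the case $N - r_N \to \infty$. The edge limit is the case $r_N = N$, where $\mu_i = -\infty$ for $i > 0$ and $\Pois^{\mu,2\infty}$ is by definition the edge process of \cite{VP}. The next statement therefore contains \cite[Theorems 1.4 and 1.5]{VP}.

\begin{cor}\label{cor:tail}
In Theorem~\ref{thm:main}, condition (iii) may be replaced by the existence of $C,\delta>0$ such that $\Pr(X_N \geq x \mid X_N > 0) \leq C t^{(1+\delta)x}$ for all $N$ and all $x \geq 1$.
\end{cor}

Since the initial condition is unrestricted, the Haar ensembles are now a special case as well.

\begin{cor}\label{cor:haar}
Let $D_N \in \Z_{\geq 1} \cup \{\infty\}$. Let the $A_\tau^{(N)}$ be independent $N \times N$ top-left corners of Haar elements of $\GL_{N+D_N}(\Z_p)$, or, if $D_N = \infty$, independent matrices with iid additive Haar entries. Suppose $r_N \to \infty$ and $N - r_N \to \ell \in \Z_{\geq 0} \cup \{\infty\}$, and put $\mu_i = 0$ for $i \leq \ell$ and $\mu_i = -\infty$ for $i > \ell$. Then
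\[
s^{r_N} \circ \iota\big(\SN(A^{(N)}_{\lfloor p^{r_N}T/(1-t^{D_N}) \rfloor} \cdots A_1^{(N)})\big) \to \Pois^{\mu,2\infty}(T)
\]
in finite-dimensional distribution.
\end{cor}

The case $\ell = \infty$ is \cite[Theorems 1.2 and 8.1]{VP}, whose proofs rely on the single-time asymptotics of \cite{VPlocal}. The case $\ell < \infty$ is the edge counterpart, for which that input was not available.

\subsection{Outline of the proof and rest of the paper} Call $i$ a \emph{pivot} of $A$ if, modulo $p$, the $i$th column of $A$ lies in the span of the columns to its right. A unitriangular column operation makes every pivot column divisible by $p$, and this operation can be moved past $\diag(p^{\nu_1},\ldots,p^{\nu_N})$ whenever $\nu$ is decreasing. So multiplying by $A$ adds $1$ to $\nu_i$ at each pivot and then sorts, up to an error which is rarely visible near $r_N$. The pivots do not depend on $\nu$, and a count of kernel vectors shows that $r_N+i$ is a pivot with probability about $t^i/c_N$. They are therefore the clocks of the sea.

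These two observations prove \cite[Theorem 4.1]{VP}. For general $\mu$ we add a third: the rule ``add and sort'' does not expand a certain weighted distance on average, so parts far to the left of $r_N$ hardly matter.

Several ingredients have precedents. When $\SN(A) = (1,0,\ldots,0)$, the singular numbers follow the reflection rule exactly, as shown in \cite{VPdyson}. When $\SN(A) = (1,\ldots,1,0,\ldots,0)$, adding and sorting is a form of the Pieri rule in the Hall algebra \cite[Chapter II, \S 4]{Mac}. Linear independence modulo $p$ is used in \cite[Lemma 6.4]{VP} to detect when the small singular numbers stay fixed. Comparisons with a process driven by independent increments appear, for fixed $N$, in \cite{VPlimits,Shen}. The link between $c_N$ and kernel vectors, and the cutoff at $r_N - b$ in Section~\ref{sec:asymptotics}, come from \cite{VP}. Checking a contraction only on neighboring states is the path coupling idea of Bubley and Dyer \cite{BD}. No result from these works is assumed below.

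Sections~\ref{sec:prelim} and~\ref{sec:sea} recall standard facts about singular numbers and the construction of the sea. Section~\ref{sec:reducing} states the three observations as lemmas and derives Theorem~\ref{thm:main} from them. The lemmas are proved in Sections~\ref{sec:bounds} and~\ref{sec:asymptotics}, and the corollaries in Section~\ref{sec:deducing}.

\section{Preliminaries on singular numbers}\label{sec:prelim}

Let $\bSig_N^+$ be the set of weakly decreasing $N$-tuples in $\Z_{\geq 0} \cup \{\infty\}$. Inequalities between sequences are coordinatewise, and $\pm\infty + 1 = \pm\infty$. For a finite or bi-infinite sequence $\nu$, we write $\nu^{[k]}$ for the result of replacing all parts of index $\leq k$ by $\infty$. The standard basis vectors are denoted $e_i$.

For a finite tuple $x$, let $\sort(x)$ be its decreasing rearrangement. Sorting preserves inequalities, because $\sort(x)_j = \max_{|S|=j} \min_{i \in S} x_i$. We write $p^x = \diag(p^{x_1},\ldots,p^{x_N})$, so that $\SN(p^x) = \sort(x)$.

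\begin{prop}\label{prop:monotone}
For $C,D \in \Mat_N(\Z_p)$ we have $\SN(CD) \geq \SN(C)$ and $\SN(CD) \geq \SN(D)$. In particular, $\SN(Cp^\nu) \leq \SN(Cp^\kappa)$ whenever $\nu \leq \kappa$ in $\bSig_N^+$.
\end{prop}
\begin{proof}
If $G = \coker(C)$, then $\#\{i : \SN(C)_i > j\} = \dim_{\F_p} p^jG/p^{j+1}G$ for all $j \geq 0$. Since $\coker(CD)$ surjects onto $\coker(C)$, the first inequality follows. Transposing gives the second. For the last claim, write $p^\kappa = p^\nu D$ with $D \in \Mat_N(\Z_p)$.
\end{proof}

\begin{prop}\label{prop:chain}
Let $B,A_1,A_2,\ldots \in \Mat_N(\Z_p)$ be independent and left-invariant. Put $\hat A_\tau = A_\tau U_\tau$, where the $U_\tau$ are further independent Haar elements of $\GL_N(\Z_p)$. Then $(\SN(A_\tau \cdots A_1 B))_{\tau \geq 0}$ has the same law as the chain
\begin{equation}\label{eq:chain}
\Pi(0) = \SN(B), \qquad \Pi(\tau) = \SN(\hat A_\tau\, p^{\Pi(\tau-1)}).
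\end{equation}
\end{prop}
\begin{proof}
We may replace $(B,A_1,A_2,\ldots)$ by $(U_1B,U_2A_1,U_3A_2,\ldots)$, which has the same law. The $\tau$th product becomes $U_{\tau+1}M_\tau$, where $M_\tau = \hat A_\tau \cdots \hat A_1 B$. Condition on $M_0,\ldots,M_{\tau-1}$ and write $M_{\tau-1} = Up^\nu V$ in Smith normal form. Then $\SN(M_\tau) = \SN(\hat A_\tau U p^\nu)$, and $\hat A_\tau U$ has the law of $\hat A_\tau$.
\end{proof}

The matrices $\hat A_\tau$ are \emph{right}-invariant, and have the same coranks modulo $p$ as the $A_\tau$.

\section{Constructing \texorpdfstring{$\Pois^{\mu,2\infty}$}{the sea}}\label{sec:sea}

We recall the construction of \cite[Section 3]{VP} in terms of sorting. Suppose $\nu \in \bSig_{2\infty}$ has $\nu_{-n} = \infty$ for some $n$. Let $R_i(\nu)$ be obtained by adding $1$ to $\nu_i$ and sorting. This involves only the finitely many parts with indices in $(-n,i]$, and it preserves inequalities.

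Take independent Poisson clocks of rates $t^i$, $i \in \Z$. The clocks with $i > -n$ have total rate at most $p^n$, so almost surely they ring finitely often in bounded time. Define $\tPois^{\mu,n}(T)$ by starting from $\mu^{[-n]}$ and applying $R_i$ at each ring of a clock $i > -n$ during $[0,T]$, in chronological order.

We have $\mu^{[-n-1]} \leq \mu^{[-n]}$, and $R_{-n}$ fixes every state of $\tPois^{\mu,n}$. Hence
\[
\mu \leq \tPois^{\mu,n+1}(T) \leq \tPois^{\mu,n}(T).
\]
Parts equal to $\pm\infty$ never move. It follows that each coordinate $\tPois^{\mu,n}_i(T)$ is constant for large $n$.

\begin{defi}\label{def:sea}
The reflecting Poisson sea is given by $\Pois_i^{\mu,2\infty}(T) := \lim_{n \to \infty} \tPois_i^{\mu,n}(T)$.
\end{defi}

\subsection{Convergence on \texorpdfstring{$\bSig_{2\infty}$}{signatures}} As in \cite{VP}, the topology on $\Z \cup \{\pm\infty\}$ is generated by the singletons other than $\{\infty\}$ and the intervals $[x,\infty]$, $x \in \Z$, and $\bSig_{2\infty}$ has the product topology. Given finite nonempty sets $\cT \subset \R_{\geq 0}$ and $I \subset \Z$ and an integer $d \geq 1$, we record a path $\Gamma$ in $\bSig_{2\infty}$ by the discrete array
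\begin{equation}\label{eq:obs}
\obs(\Gamma) := \big(\min(d,\Gamma_i(T))\big)_{i \in I,\, T \in \cT}.
\end{equation}
Convergence in total variation of all such arrays implies convergence in finite-dimensional distribution. Indeed, an open subset of $(\bSig_{2\infty})^{\cT}$ is a countable union of basic open cylinders, and membership in a finite union of these is determined by \eqref{eq:obs} for suitable $I$ and $d$. So the open set criterion of the portmanteau theorem applies.

\section{Reducing Theorem~\ref{thm:main} to three lemmas on pivots}\label{sec:reducing}

\begin{defi}
A vector $v \in \F_p^N$ is \emph{monic of index $i$} if $v_1 = \ldots = v_{i-1} = 0$ and $v_i = 1$. For $A \in \Mat_N(\Z_p)$, let $K(A) \subset \F_p^N$ be the kernel of $A \bmod p$. The set $P(A)$ of \emph{pivots} consists of the indices of the monic vectors in $K(A)$. For $\nu \in \bSig_N^+$ put
\[
\Phi_A(\nu) := \sort(\nu + \one_{P(A)}), \qquad \text{where } \one_P = \sum_{i \in P} e_i.
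\]
We call $A$ \emph{$k$-regular} if every $w \in \Z_p^N$ with $w_i = 0$ for $i \leq k$ and $Aw \equiv 0 \pmod{p^2}$ satisfies $w \equiv 0 \pmod p$.
\end{defi}

Let $W_i = \Span(e_i,\ldots,e_N) \subset \F_p^N$. Then $i$ is a pivot exactly when $K(A) \cap W_i \neq K(A) \cap W_{i+1}$, and so
\begin{equation}\label{eq:dimension}
\dim (K(A) \cap W_i) = |P(A) \cap [i,N]|.
\end{equation}

\begin{lemma}\label{lem:sort}
For all $A \in \Mat_N(\Z_p)$ and $\nu \in \bSig_N^+$ we have $\SN(Ap^\nu) \geq \Phi_A(\nu)$. Equality holds if, for some $k \geq 0$, the matrix $A$ is $k$-regular and $\nu = \nu^{[k]}$.
\end{lemma}

\begin{lemma}\label{lem:poisson}
Assume (i)--(iii) of Theorem~\ref{thm:main}. Then $c_N \to \infty$. Moreover, fix $n$, put $k = r_N - n$, and let $A \in \Mat_N(\Z_p)$ be right-invariant with $\dim K(A)$ distributed as $X_N$. Then $P_{>k} := P(A) \cap (k,N]$ satisfies
\begin{equation}\label{eq:poisson}
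\Pr(A \text{ is not $k$-regular}) + \Pr(|P_{>k}| \geq 2) + \sum_{i=k+1}^N \big|\Pr(P_{>k} = \{i\}) - t^{i-r_N}c_N^{-1}\big| = o(c_N^{-1}).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:forget}
Let $A_1,A_2,\ldots \in \Mat_N(\Z_p)$ be independent and right-invariant, and put $\Phi_\tau = \Phi_{A_\tau} \circ \cdots \circ \Phi_{A_1}$. For all $\nu \in \bSig_N^+$ and all integers $k,\tau \geq 0$, $d \geq 1$ and $1 \leq i \leq N$,
\[
\Pr\big(\min(d,\Phi_\tau(\nu)_i) \neq \min(d,\Phi_\tau(\nu^{[k]})_i)\big) \leq 4^d (2/3)^{i-k}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:sort}--\ref{lem:forget}]
We use $c_N$ only through Lemma~\ref{lem:poisson}, whose conclusion is unaffected by a factor $1+o(1)$. So the last sentence of the theorem needs no separate argument.

By Proposition~\ref{prop:chain} we may take $\Lambda^{(N)}(T) = s^{r_N} \circ \iota(\Pi(\lfloor c_NT \rfloor))$ with $\Pi$ as in \eqref{eq:chain}. We drop the hats, so the $A_\tau$ are now iid, right-invariant, and independent of $\nu := \Pi(0)$. Fix $\cT,I,d$ as in \eqref{eq:obs} and let $T^* = \max \cT$. Fix $n$ with $-n < \min I$, put $k = r_N - n$, and take $N$ large enough that $k \geq 1$. We compare both $\Lambda^{(N)}$ and $\tPois^{\mu,n}$ with
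\[
\Lambda^{(N,n)}(T) := s^{r_N} \circ \iota\big(\Phi_{\lfloor c_NT \rfloor}(\nu^{[k]})\big).
\]
Error terms refer to $N \to \infty$ with $n$ fixed.

\smallskip
\emph{Step 1: from matrices to sorting.} By Lemma~\ref{lem:poisson}, with probability $1-o(1)$ all $A_\tau$ with $\tau \leq c_NT^*$ are $k$-regular. On this event,
\begin{equation}\label{eq:sandwich}
\Phi_\tau(\nu) \leq \Pi(\tau) \leq \Phi_\tau(\nu^{[k]}) \qquad \text{for all } \tau \leq c_NT^*.
\end{equation}
This is clear for $\tau=0$. The parts of $\Phi_{\tau-1}(\nu^{[k]})$ with index $\leq k$ are infinite, so Lemma~\ref{lem:sort} and Proposition~\ref{prop:monotone} give the inductive step
\[
\Phi_\tau(\nu) \leq \SN(A_\tau p^{\Phi_{\tau-1}(\nu)}) \leq \Pi(\tau) \leq \SN(A_\tau p^{\Phi_{\tau-1}(\nu^{[k]})}) = \Phi_\tau(\nu^{[k]}).
\]
Now apply Lemma~\ref{lem:forget}, conditionally on $\nu$, at the indices $r_N+i \leq N$ with $i \in I$. At the remaining $i \in I$, both $\Lambda^{(N)}_i$ and $\Lambda^{(N,n)}_i$ equal $-\infty$. We obtain
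\begin{equation}\label{eq:step1}
\Pr\big(\obs(\Lambda^{(N)}) \neq \obs(\Lambda^{(N,n)})\big) \leq |\cT|\, 4^d \sum_{i \in I} (2/3)^{i+n} + o(1).
\end{equation}

\smallskip
\emph{Step 2: from pivots to clocks.} For $-n < i \leq N - r_N$, let $\xi_\tau(i) = \one(r_N + i \in P(A_\tau))$, and let $\eta_\tau(i)$ be the number of rings of clock $i$ during $((\tau-1)/c_N,\tau/c_N]$. Consider the law which gives mass $t^i/c_N$ to each unit vector $e_i$ and the remaining mass to $0$. In total variation, $\xi_\tau$ is within $o(c_N^{-1})$ of this law by Lemma~\ref{lem:poisson}. The vector $\eta_\tau$ is within $O(c_N^{-2})$ of it, since the clocks have total rate at most $p^n$.

We may therefore couple $A_\tau$ with the clocks on the $\tau$th interval so that $\Pr(\xi_\tau \neq \eta_\tau) = o(c_N^{-1})$. Do this independently for each $\tau$, and independently of $\nu$. Let $J$ be the largest index which lies in $I$ or whose clock rings by time $T^*$. It is almost surely finite, and its law does not depend on $N$. With probability $1-o(1)$, all of the following hold:
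\begin{enumerate}[label=(\alph*)]
\item For each $\tau \leq c_NT^*$ we have $\xi_\tau = \eta_\tau$, and this vector is $0$ or a unit vector.
\item No clock $i > -n$ rings during $(\lfloor c_NT \rfloor/c_N,T]$ for any $T \in \cT$.
\item The sequence $\mu^{(N)} := s^{r_N} \circ \iota(\nu)$ agrees with $\mu$ at all indices in $(-n,J]$.
\end{enumerate}
Here (a) is a union bound, (b) uses $c_N \to \infty$, and (c) uses hypothesis (iv).

Pivots $\leq k$ only add to parts equal to $\infty$, and clocks $i > N - r_N$ only add to parts of $\mu^{(N)}$ equal to $-\infty$. So (a) and (b) give $\Lambda^{(N,n)}(T) = \tPois^{\mu^{(N)},n}(T)$ for $T \in \cT$. The maps $R_i$ applied up to time $T^*$ involve only indices in $(-n,J]$, so (c) then gives $\obs(\Lambda^{(N,n)}) = \obs(\tPois^{\mu,n})$.

\smallskip
\emph{Step 3: letting $n$ grow.} By Steps 1 and 2,
\begin{multline*}
\limsup_{N \to \infty} d_{TV}\big(\obs(\Lambda^{(N)}),\obs(\Pois^{\mu,2\infty})\big) \\
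\leq |\cT|\,4^d \sum_{i \in I} (2/3)^{i+n} + \Pr\big(\obs(\tPois^{\mu,n}) \neq \obs(\Pois^{\mu,2\infty})\big).
\end{multline*}
Both terms tend to $0$ as $n \to \infty$, the second because the sequences in Definition~\ref{def:sea} are eventually constant.
\end{proof}

\begin{rmk}\label{rmk:original}
Under the hypothesis $\mu_{-n} \to \infty$ of \cite[Theorem 4.1]{VP}, Lemma~\ref{lem:forget} is not needed. Choose $n$ with $\mu_{-n} \geq d$. Then $\min(d,\nu) = \min(d,\nu^{[k]})$ with probability $1-o(1)$. Since $\min(d,\Phi_A(\nu))$ depends on $\nu$ only through $\min(d,\nu)$, the two bounds in \eqref{eq:sandwich} agree after truncation at $d$. Hence the left side of \eqref{eq:step1} is $o(1)$.
\end{rmk}

\section{Nonasymptotic bounds}\label{sec:bounds}

In this section we prove Lemmas~\ref{lem:sort} and~\ref{lem:forget}. We abbreviate $P = P(A)$ and $K = K(A)$.

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
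For $i \in P$, lift a monic vector of index $i$ in $K$ to a vector $v^{(i)} \in e_i + \sum_{h > i} \Z_p e_h$. For $i \notin P$ put $v^{(i)} = e_i$. The matrix $L$ with columns $v^{(i)}$ is lower unitriangular. The columns of $AL$ indexed by $P$ are divisible by $p$, so $AL = A'p^{\one_P}$ with $A' \in \Mat_N(\Z_p)$. Since $p^{\nu_h}$ divides $p^{\nu_i}$ for $h > i$, we also have $Lp^\nu = p^\nu L'$ for some lower unitriangular $L' \in \GL_N(\Z_p)$. Therefore
\begin{equation}\label{eq:factor}
Ap^\nu L' = A' p^{\nu + \one_P},
\end{equation}
and the inequality follows from Proposition~\ref{prop:monotone}.

Now let $A$ be $k$-regular. We claim that the columns $A'e_i$, $i > k$, are linearly independent modulo $p$. Suppose $\sum_{i>k} b_i A'e_i \equiv 0 \pmod p$ with $b_i \in \Z_p$, and put
\[
w = \sum_{i > k,\ i \in P} b_i v^{(i)} + p \sum_{i > k,\ i \notin P} b_i e_i.
\]
Then $w_i = 0$ for $i \leq k$, and $Aw = p\sum_{i>k} b_iA'e_i \equiv 0 \pmod{p^2}$. Regularity gives $w \equiv 0 \pmod p$. As $L$ is invertible, $b_i \equiv 0 \pmod p$ for $i \in P$. The assumed relation now says that $\sum_{i > k,\, i \notin P} b_ie_i$ reduces to an element of $K$. This element is zero, since otherwise the index of its first nonzero coordinate would be a pivot. The claim follows.

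If also $\nu = \nu^{[k]}$, then the columns of $A'$ with index $\leq k$ are multiplied by $p^\infty = 0$ in \eqref{eq:factor}, and we may change them freely. By the claim we can choose them so that $A' \in \GL_N(\Z_p)$. Then \eqref{eq:factor} gives $\SN(Ap^\nu) = \sort(\nu + \one_P)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forget}]
Define a decreasing function on $\bSig_N^+$ by
\[
H(\nu) := \sum_{i=1}^N (3/2)^i\, 4^{-\nu_i},
\]
where $4^{-\infty} = 0$. We claim that for right-invariant $A$ and $\nu \leq \kappa$ in $\bSig_N^+$,
\begin{equation}\label{eq:contract}
\E\big[H(\Phi_A(\nu)) - H(\Phi_A(\kappa))\big] \leq H(\nu) - H(\kappa).
\end{equation}
Truncating all parts at $M$ and letting $M \to \infty$, we may assume they are finite. One can then pass from $\nu$ to $\kappa$ within $\bSig_N^+$ by repeatedly adding $1$ at the first index where the two differ. Both sides of \eqref{eq:contract} telescope, so we may assume $\kappa = \nu + e_i$.

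Put $x = \nu + \one_P$. The tuple $\sort(x+e_i)$ arises from $\sort(x)$ by raising the first part equal to $x_i$, which has index $j = 1 + \#\{h : x_h > x_i\}$. Hence
\[
\rho := \frac{H(\Phi_A(\nu)) - H(\Phi_A(\kappa))}{H(\nu) - H(\kappa)} = (3/2)^{j-i}\, 4^{-\one(i \in P)}.
\]
An index $h > i$ has $\nu_h \leq \nu_i$, so it can satisfy $x_h > x_i$ only if $h \in P$ and $i \notin P$. With $m = |P \cap [i,N]|$, we conclude that $\rho \leq 1/4$ if $i \in P$, and $\rho \leq (3/2)^m$ if $i \notin P$.

The law of $K$ is $\GL_N(\F_p)$-invariant. So by \eqref{eq:dimension}, conditionally on $m$, the space $K \cap W_i$ is a uniform $m$-dimensional subspace of $W_i$. We have $i \notin P$ exactly when it lies in the hyperplane $W_{i+1}$. Counting ordered bases gives
\[
\Pr(i \notin P \mid m) = \prod_{a=0}^{m-1} \frac{p^{N-i} - p^a}{p^{N-i+1} - p^a} \leq p^{-m} \leq 2^{-m}.
\]
Thus $\rho \leq 1$ when $m = 0$, and $\E[\rho \mid m] \leq 1/4 + (3/4)^m \leq 1$ when $m \geq 1$. This proves \eqref{eq:contract}.

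The maps $\Phi_A$ preserve inequalities, so we may iterate \eqref{eq:contract} to get
\[
\E\big[H(\Phi_\tau(\nu)) - H(\Phi_\tau(\nu^{[k]}))\big] \leq H(\nu) - H(\nu^{[k]}) \leq 3\,(3/2)^k.
\]
The difference inside the expectation is a sum of $N$ nonnegative terms. On the event in the lemma, the $i$th term is at least $(3/2)^i(4^{1-d} - 4^{-d}) = 3\,(3/2)^i 4^{-d}$. Markov's inequality finishes the proof.
\end{proof}

\section{Asymptotics of pivot probabilities}\label{sec:asymptotics}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Write $r = r_N$, $K = K(A)$ and $X = \dim K$, and put $Y = \one(X \leq r)(p^X-1)p^{-r}$. Then $0 \leq Y \leq 1$ and $\E Y = c_N^{-1}$. For every fixed $b \geq 0$, hypothesis (iii) gives
\[
\E Y^2 \leq t^b\, \E Y + \Pr(X > r-b) = (t^b + o(1))\,c_N^{-1}.
\]
Hence $\E Y^2 = o(c_N^{-1})$. Since $c_N^{-2} \leq \E Y^2$, it follows that $c_N \to \infty$.

The event $X > r$ has probability $o(c_N^{-1})$, and $Y$ vanishes on it. It therefore suffices to prove the following: conditionally on any value $X \leq r$, the left side of \eqref{eq:poisson}, with $Y$ in place of $c_N^{-1}$, is $O(Y^2 + t^NY)$, with a constant depending only on $p$ and $n$. If $X = 0$ or $k \geq N$ it vanishes, so assume $1 \leq X \leq r$ and $k<N$.

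Under the conditioning, $A$ is still right-invariant, and $K$ is a uniform $X$-dimensional subspace. A given nonzero vector lies in $K$ with probability
\[
u := \frac{p^X-1}{p^N-1} = \frac{p^{r-N}\,Y}{1-t^N}.
\]
Two given independent vectors both lie in $K$ with probability $u\,(p^X-p)/(p^N-p) \leq u^2$. Put $\epsilon = p^{N-k}u$, so that $\epsilon \leq 2p^nY$.

Let $Z_i$ be the number of monic vectors of index $i$ in $K$, and let $Z = \sum_{i>k} Z_i$. Distinct monic vectors are linearly independent, so
\[
\E Z_i = p^{N-i}u = \frac{t^{i-r}\,Y}{1-t^N}, \qquad \E[Z(Z-1)] \leq \epsilon^2.
\]
By \eqref{eq:dimension}, $P_{>k} = \{i\}$ exactly when $Z = Z_i = 1$, and $|P_{>k}| \geq 2$ exactly when $Z \geq 2$. Therefore $\Pr(|P_{>k}| \geq 2) \leq \epsilon^2$ and
\[
\sum_{i=k+1}^N \big|\Pr(P_{>k} = \{i\}) - \E Z_i\big| = \E[Z\, \one(Z \geq 2)] \leq \epsilon^2.
\]
Replacing $\E Z_i$ by $t^{i-r}Y$ changes this sum by at most $2p^nt^NY$.

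It remains to treat regularity. Call a vector in $(\Z/p^2\Z)^N$ primitive if it is nonzero modulo $p$. The $(p^N-1)p^N$ primitive vectors form a single $\GL_N(\Z_p)$-orbit. At most $(p^X-1)p^X$ of them are killed by $A$, since each such vector reduces to a nonzero element of $K$, and two with the same reduction differ by $p$ times an element of $K$. By invariance, a given primitive vector is killed with probability at most $up^{X-N} \leq 2u^2$. At most $p^{2(N-k)}$ primitive vectors have their first $k$ coordinates zero. A union bound gives $\Pr(A \text{ is not $k$-regular}) \leq 2\epsilon^2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Deducing Corollaries~\ref{cor:tail} and~\ref{cor:haar}}\label{sec:deducing}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
By the tail bound and (i),
\[
c_N^{-1} \geq t^{r_N}\Pr(1 \leq X_N \leq r_N) = (1-o(1))\,t^{r_N}\Pr(X_N > 0).
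\]
For fixed $j$, the tail bound also gives $\Pr(X_N > r_N + j) = O(t^{(1+\delta)r_N})\Pr(X_N > 0)$. So (iii) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:haar}]
Both ensembles are left-invariant. Take $B^{(N)}$ to be an independent Haar element of $\GL_N(\Z_p)$. This does not change the singular numbers of the products, and (iv) holds.

We count kernel vectors, as in \cite[Lemma 8.4]{VP}. Write $D = D_N$. If $A$ is the corner of a Haar element $U \in \GL_{N+D}(\Z_p)$, then $v \in K(A)$ exactly when $U \bmod p$ sends $(v,0)$ into the span of the last $D$ basis vectors. For $v \neq 0$ this has probability $(p^D-1)/(p^{N+D}-1) \leq p^{-N}$. For two independent vectors, the joint probability has the further factor $(p^D-p)/(p^{N+D}-p) \leq p^{-N}$. When $D = \infty$, both factors equal $p^{-N}$. Summing over nonzero vectors and over independent pairs gives
\[
\E[p^{X_N}-1] = \frac{(1-t^D)(1-t^N)}{1-t^{N+D}}, \qquad \E[(p^{X_N}-1)(p^{X_N}-p)] \leq 1.
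\]
In particular (ii) holds, and $\E[p^{2X_N}]$ is bounded uniformly in $N$. Hence $\E[p^{X_N}\one(X_N > r_N)] = O(t^{r_N})$. Since $1-t^D \geq 1/2$, this gives $c_N = (1+o(1))\,p^{r_N}/(1-t^{D_N})$. Finally, Markov's inequality gives $\Pr(X_N > r_N+j) = O(t^{2r_N}) = o(c_N^{-1})$ for fixed $j$, which is (iii). Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
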